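\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fat}{\mathrm{fat}}
\newcommand{\tr}{\mathrm{tr}}
\newtheorem{theor}{Theorem}[section]
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lem}[theor]{Lemma}
\newtheorem*{hpD}{Assumption D}
\newtheorem*{hpK}{Assumption K}
\numberwithin{equation}{section}

\begin{document}

\title{Checking the functional linear model is no harder than testing for no-effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A goodness-of-fit test for an infinite-dimensional regression model has to detect departures much smaller than the error made in estimating the model. We show that for the functional linear model this causes no loss of power. We construct an explicit quadratic statistic for which standard normal critical values are valid for every Hilbert--Schmidt slope, every law of the covariate, and errors with unknown conditional variance. For covariates with an exponential moment, it gives an omnibus test, and against Sobolev departures it attains the minimax power of the no-effect problem, including the exact constant. Nothing is assumed about the smoothness of the slope or the spectrum of the covariance operator. We then characterize the convex symmetric models that can be checked against an omitted covariate at the no-effect rates, uniformly over designs. They are exactly those with fat-shattering dimension $O(\varepsilon^{-2})$. The functional linear model lies on this boundary.
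\end{abstract}

\section{Introduction}

Curves appear routinely as responses and predictors in regression, and the functional linear model is usually the first model fitted to them; see Ramsay and Silverman (2005). The user then wants to know whether that model is adequate. Patilea, S\'anchez-Sellero and Saumard (2012a) constructed an omnibus test of the no-effect hypothesis $\E(U\mid X)=0$ for Hilbert space-valued $U$ and $X$. Their purpose was model checking: in both of their applications, $U$ is replaced by the residuals of an infinite-dimensional model. They left out the theory of this replacement, which they expected to be harmless when the residuals are accurate enough. We ask what it really costs to have an unknown infinite-dimensional model under the null hypothesis.

Let the response $Y$ take values in a separable Hilbert space $\mathcal H_1$. Let $Z$ collect all the covariates, and let $X=X(Z)$, with values in a separable Hilbert space $\mathcal H_2$, be the predictor used by the model. With $m(Z)=\E(Y\mid Z)$, we test
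\begin{equation}\label{h0}
H_0:\quad m(Z)=\beta X\ \text{ a.s., for some Hilbert--Schmidt operator }\beta,
\end{equation}
against $\rho(m)>0$, where
\[
\rho(m)^2=\inf_b\E\|m(Z)-bX\|^2
\]
and $b$ ranges over all Hilbert--Schmidt operators. By enlarging $X$ one covers intercepts, factors, polynomial terms and any model given by a reproducing kernel Hilbert space.

A finite-dimensional model can be estimated at the rate $n^{-1/2}$, and so it does not affect the optimal rates of testing (Horowitz and Spokoiny, 2001; Guerre and Lavergne, 2002). This argument fails for (\ref{h0}). Even if $X$ and $\beta$ are bounded, $m$ cannot be estimated uniformly faster than $n^{-1/4}$, as one sees by taking $X$ uniform on $\sqrt n$ orthonormal vectors. Yet a no-effect test detects univariate departures of smoothness $s>1/4$ at the smaller distance $n^{-2s/(4s+1)}$.

Tests of (\ref{h0}) were proposed by Patilea, S\'anchez-Sellero and Saumard (2012b), Garc\'ia-Portugu\'es \emph{et al.} (2014, 2021), Cuesta-Albertos \emph{et al.} (2019) and Patilea and S\'anchez-Sellero (2020). They plug in a regularized estimate of $\beta$. Where a theory is available, it relies on conditions that make this estimate accurate, such as regularity of the slope and of the covariance eigenvalues. Tests based on products of residuals (Shah and Peters, 2020; Lundborg \emph{et al.}, 2024) tolerate slower rates, but they need a second regression, among the covariates, to be estimable too. We know of no earlier test of (\ref{h0}) with optimal power that is free of such conditions.

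We prove two things. First, these conditions are unnecessary. For the functional linear model there is a test with the power of the no-effect test, the norm of the departure being replaced by its distance to the model. This holds with the exact asymptotic constant (Theorem \ref{alt} and Corollary \ref{sharp}), and up to constants in finite samples for every bounded design (Theorem \ref{finite} and Corollary \ref{transfer}). Second, the phenomenon has an exact boundary. Theorem \ref{char} gives a combinatorial condition that is necessary and sufficient for a convex symmetric model to leave the rates of an omitted covariate test unchanged.

The closest ideas come from the estimation of a \emph{single} linear functional. There, ridge regression with a very small penalty, and more generally weights that balance a convex class, were studied by Hirshberg, Maleki and Zubizarreta (2019), Armstrong, Koles\'ar and Kwon (2020) and Hirshberg and Wager (2021). The last paper obtains the rate $n^{-1/2}$ under a Donsker condition. The threshold for H\"older classes is known from Robins \emph{et al.} (2009) and Wang, Brown and Cai (2011), and the fat-shattering dimension appears in a lower bound of Mou, Wainwright and Bartlett (2022). Applying such methods to $D$ directions, one at a time, gives a squared bias of order $D/n$. An optimal test can afford only $\sqrt D/n$, and this is the difficulty we resolve. Our statistic is a corrected difference of penalized sums of squares; see Shang and Cheng (2015) for penalized likelihood ratios within the functional linear model. The correction for heteroscedasticity adapts a device of Hartley, Rao and Kiefer (1969), also used by Cattaneo, Jansson and Newey (2018).

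Section \ref{flm} treats the functional linear model. It starts with a lemma on ridge regression, defines the statistic, and studies it under the null hypothesis, under alternatives and in finite samples. Section \ref{general} treats general models. All proofs are collected in the appendix.

\section{The functional linear model case}\label{flm}

We observe independent copies $(Z_i,Y_i)$, $1\le i\le n$, of $(Z,Y)$ and write $U_i=Y_i-m(Z_i)$. A function of $Z$ is identified with the vector of its sample values. For a symmetric $n\times n$ matrix $A$ and $y\in\mathcal H_1^n$, let
\[
A[y]=\sum_{i,j}A_{ij}\langle y_i,y_j\rangle,\qquad |y|^2=I[y].
\]
The spectral and Frobenius norms of a matrix are $\|A\|$ and $\|A\|_F$, and $\preceq$ is the semidefinite order. For slopes, $\|\beta\|$ is the Hilbert--Schmidt norm.

\subsection{A lemma on ridge regression}

Let $K=(\langle X_i,X_j\rangle)_{i,j}$ and, for $\lambda>0$, let $R=(I+K/\lambda)^{-1}$. Then $Ry$ is the vector of ridge residuals of $y$, and
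\begin{equation}\label{ridge}
R[y]=\min_b\Big\{\sum_{i=1}^n\|y_i-bX_i\|^2+\lambda\|b\|^2\Big\}.
\end{equation}
The sum of squares is not divided by $n$. The penalties used below are therefore far smaller than those one would choose for estimation.

Under $H_0$, (\ref{ridge}) gives $R[m]\le\lambda\|\beta\|^2$. The danger lies under the alternative. The $X_i$ are typically linearly independent, so a weakly penalized linear fit might absorb the departure. The next lemma shows that it does not, whatever the law of $X$.

\begin{lem}\label{lem1}
Let $\|X\|\le1$ and $\|g(Z)\|\le M$ a.s., and let $\lambda\ge8$ be nonrandom. Suppose that $\E\|g(Z)-bX\|^2\ge\rho^2>0$ whenever $\lambda\|b\|^2\le nM^2$. Then, for $0<t<1$,
\[
\Pb\Big(R[g]\le(1-t)\frac{\lambda}{\lambda+1}\,n\rho^2\Big)\le\frac{9}{t^2}\Big(\frac{M^2}{n\rho^2}+\frac1\lambda\Big).
\]
\end{lem}

The lemma requires no lower bound on the angle between $g$ and the model. The departure may be large and almost linear.

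\subsection{The test statistic}

The departures of interest are described by a positive semidefinite $n\times n$ matrix $G$. Both $G$ and $\lambda$ may depend on $Z_1,\dots,Z_n$. One should think of $G(I+G)^{-1}$ as the smoother that would be used in a no-effect test. Its effective dimension and its approximation error for $g$ are
\[
D=\|G(I+G)^{-1}\|_F^2,\qquad e_G(g)=(I+G)^{-1}[g].
\]
Put
\[
\kappa=\max_i\Big(\frac{\|X_i\|^2}{\lambda}+G_{ii}\Big),\qquad R_1=(I+K/\lambda+G)^{-1},\qquad A=R-R_1 .
\]
Thus $A[Y]$ is the decrease of the penalized sum of squares when the departure is added to the model. Its mean involves the unknown error variances through the diagonal of $A$. Deleting that diagonal would bring back the slope. We subtract instead a matrix that has the same diagonal and is itself insensitive to the slope:
\begin{equation}\label{defB}
B=A-R\Delta R,\qquad \Delta=\mathrm{diag}(\delta_1,\dots,\delta_n),\qquad \sum_jR_{ij}^2\delta_j=A_{ii}\quad(1\le i\le n).
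\end{equation}

\begin{lem}\label{lem2}
If $\kappa\le1/3$, the system in (\ref{defB}) has a unique solution, and
\begin{gather*}
B_{ii}=0,\qquad |B_{ij}|\le3\kappa,\qquad \|B\|_F^2\le D,\qquad B^2\preceq4R,\\
-2R\preceq B\preceq2R,\qquad B\succeq(1-2\kappa)R-R_1 .
\end{gather*}
Moreover, $R_1[\beta X+g]\le\lambda\|\beta\|^2+e_G(g)$ for all $\beta$ and $g$.
\end{lem}

If $\kappa>1/3$ we set $B=0$. With the residuals $\widehat U=RY$, define
\begin{equation}\label{stat}
Q_n=B[Y],\qquad \widehat v_n^{\,2}=2\sum_{i\ne j}B_{ij}^2\langle\widehat U_i,\widehat U_j\rangle^2,\qquad T_n=\frac{Q_n}{(\widehat v_n^{\,2}+\lambda^3)^{1/2}} .
\end{equation}
For $0<a<1/2$, the test rejects when $T_n\ge z_{1-a}=\Phi^{-1}(1-a)$, where $\Phi$ is the standard normal distribution function.

\subsection{Behavior under the null hypothesis}

In asymptotic statements the law of $(Z,Y)$ may change with $n$ while the constants stay fixed. The conclusions are therefore uniform over the laws considered.

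\begin{hpD}\mbox{}
\begin{enumerate}
\item[(a)] $\E(\|U\|^2\mid Z)\le\sigma^2$ a.s.
\item[(b)] $\E(\|U\|^4\mid Z)\le C_0$ and $\E(\langle U_1,U_2\rangle^2\mid Z_1,Z_2)\ge1/C_0$ a.s.
\item[(c)] $\E\exp(\|X\|/C_0)\le C_0$.
\end{enumerate}
\end{hpD}

\begin{hpK}
$\lambda\to\infty$ and $\kappa\to0$ in probability.
\end{hpK}

Assumption K concerns only quantities chosen by the statistician. Assumption D-(c) will be used for the power but not for the level.

\begin{theor}\label{null}
Let Assumptions D-(a,b) and K hold, and let $H_0$ hold with $\|\beta\|$ bounded in $n$. Then
\[
\limsup_n\Pb(T_n\ge z_{1-a})\le a .
\]
If also $\|B\|_F^2/\lambda^3\to\infty$ in probability, then $T_n$ converges in law to $N(0,1)$.
\end{theor}

The bound on $\|\beta\|$ need not be known. The ratio $\|B\|_F^2/\lambda^3$ is observable. The term $\lambda^3$ in (\ref{stat}) protects the level when this ratio is small, for instance when the model already contains the departures described by $G$.

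\subsection{Behavior under the alternatives}

Consider the alternatives
\begin{equation}\label{h1}
m(Z)=\beta X+g(Z),\qquad \|\beta\|\le M,\qquad \|g(Z)\|\le M\ \text{ a.s.}
\end{equation}

\begin{theor}\label{alt}
Let Assumptions D and K and (\ref{h1}) hold. Suppose that, for nonrandom $\lambda$, $D_n$, $\rho_n$ and a constant $0\le\eta<1$,
\begin{enumerate}
\item[(a)] $\lambda/\ln^2n\to\infty$, $D\le D_n$ and $\lambda^3=o(D_n)$;
\item[(b)] $\rho(m)\ge\rho_n$ and $e_G(g)\le\{\eta+o_{\Pb}(1)\}n\rho_n^2$;
\item[(c)] $(1-\eta)n\rho_n^2/(\sigma^2\sqrt{2D_n})\to u\in(0,\infty]$.
\end{enumerate}
Then $\liminf_n\Pb(T_n\ge z_{1-a})\ge\Phi(u-z_{1-a})$.
\end{theor}

This is the usual power formula for a quadratic no-effect test with smoother $G(I+G)^{-1}$. The model enters it only through the distance $\rho(m)$. A first consequence is that averaging over projections of the covariate gives an omnibus test.

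\begin{cor}\label{omni}
Let $Z$ take values in a separable Hilbert space, on which $\pi$ is a probability measure with full support. Take $\lambda=\ln^3n$ and
\[
G_{ij}=n^{-1/2}\int\cos\langle\gamma,Z_i-Z_j\rangle\,d\pi(\gamma).
\]
Under Assumption D, the test has asymptotic level at most $a$ for every $\beta$. Its power tends to one under every fixed law with $\E\|m(Z)\|^2<\infty$ and $\rho(m)>0$.
\end{cor}

Next we consider smooth departures along an index, on the rank scale used by Patilea, S\'anchez-Sellero and Saumard (2012a). Let $S=S(Z)$ be real, for instance $S=\langle X,\gamma\rangle$, with unknown continuous distribution function $F$. Put $W=F(S)$, $\widehat W_i=(\text{rank of }S_i-1/2)/n$ and $\psi_k(w)=\sqrt2\cos(\pi kw)$. The Sobolev ball consists of the functions
\begin{equation}\label{sob}
g=\sum_{k\ge1}\theta_k\psi_k(W),\qquad \theta_k\in\mathcal H_1,\qquad \sum_{k\ge1}k^{2s}\|\theta_k\|^2\le\ell^2 .
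\end{equation}

\begin{cor}\label{sharp}
Let $s\ge1$, $\rho_n=c\,n^{-2s/(4s+1)}$ with $c>0$, and $N=\{(4s+1)\ell^2/\rho_n^2\}^{1/(2s)}$. Take $\lambda=\ln^3n$ and
\[
G_{ij}=\frac1n\sum_{1\le k\le N}\{(N/k)^{2s}-1\}\psi_k(\widehat W_i)\psi_k(\widehat W_j).
\]
Under Assumption D, the test has asymptotic level at most $a$. Uniformly over the laws with $m=\beta X+g$, $\|\beta\|\le M$, $g$ as in (\ref{sob}) and $\rho(m)\ge\rho_n$, its power is at least
\begin{equation}\label{erm}
\Phi\left(\frac{n\rho_n^2}{\sigma^2}\sqrt{\frac{2s+1}{(4s+1)N}}-z_{1-a}\right)-o(1).
\end{equation}
\end{cor}

The value (\ref{erm}) cannot be improved. By Ermakov (1990), it is the asymptotic minimax power at level $a$ for detecting a scalar signal of norm at least $\rho_n$ in the ball (\ref{sob}), in Gaussian white noise of variance $\sigma^2/n$. The same holds in Gaussian regression with uniform random design (Brown \emph{et al.}, 2002; Ingster and Sapatinas, 2009), which is the special case $X=0$ of our problem.

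\subsection{Finite samples}

The following version uses bounds on $\sigma$ and $\|\beta\|$ in place of studentization. It also allows a search over many matrices $G$.

\begin{theor}\label{finite}
Let $\|X\|\le1$ a.s. and let Assumption D-(a) hold. Let $\mathcal G$ be a family of at most $e^L$ matrices $G$, with $L\ge1$, each satisfying $\max_iG_{ii}\le1/6$. If $\mathcal G$ has more than one element, assume also that $\|U\|\le\sigma$ a.s. There exist $\lambda_0,C_1,C_2$, depending only on $a,\sigma,M$, such that for $\lambda\ge\lambda_0$ the test that rejects when
\[
Q_n>C_1(\lambda+L+\sqrt{LD})\quad\text{for some }G\in\mathcal G
\]
has level at most $a$ over $\|\beta\|\le M$. Under (\ref{h1}), with probability at least $1-a$, it rejects whenever
\begin{equation}\label{detect}
n\rho(m)^2\ge C_2\min_{G\in\mathcal G}\{\lambda+L+\sqrt{LD}+e_G(g)\}.
\end{equation}
\end{theor}

For rank-based matrices, a search over all directions in a $p$-dimensional subspace has $L=O(p\ln n)$, by the count of orderings in Cover (1967). A search over $O(\ln n)$ smoothing levels has $L=O(\ln\ln n)$. An unbounded predictor can be handled by dividing $X$ and $Y$ by $\max(1,\|X\|)$. This preserves $H_0$ and turns $\rho$ into a weighted distance.

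We can now compare the two testing problems design by design. Let $V=V(Z)$ be a nonzero Hilbert space-valued feature with $\|V\|\le1$. The functions $\alpha V$ with $\|\alpha\|\le1$ form the unit ball of a reproducing kernel space, which is arbitrary apart from having a bounded kernel. Let $\nu_1\ge\nu_2\ge\cdots$ be the eigenvalues of $\E(V\otimes V)$ and put
\[
r_n^2=\max_{d\ge1}\min(\nu_d,\sqrt d/n).
\]

\begin{cor}\label{transfer}
Let $\|X\|\le1$, $\sigma=1$ and $n\ge2$.

(A) There is a test that does not use the law of $Z$, has level at most $a$ over $\|\beta\|\le1$, and has power at least $1-2a$ whenever
\[
m=\beta X+\alpha V,\qquad \|\beta\|\le1,\quad\|\alpha\|\le1,\qquad \rho(m)^2\ge C\Big(r_n^2+\frac{\ln n}{n}\Big).
\]
The constant $C$ depends only on $a$.

(B) Suppose that the law of $Z$ is known, and let $0<t\le1$. Every level $a$ test of $m=0$ has power at most $a+t^2/2$ under some law with $m=\alpha V$, $\|\alpha\|\le1$ and $\E\|m(Z)\|^2=t^2r_n^2$.
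\end{cor}

Part (B) is the classical bound for ellipsoids (Baraud, 2002; Ingster and Suslina, 2003), included for comparison. It shows that, for every design, the separation rate in (A) is within a constant of the optimal no-effect rate as soon as the latter exceeds $(\ln n/n)^{1/2}$.

\subsection{Practical aspects}

Computing $T_n$ requires $G$, the inner products $\langle X_i,X_j\rangle$ and $\langle Y_i,Y_j\rangle$, two matrix inversions and one linear system. This takes $O(n^3)$ operations. No principal components are estimated and no truncation level is chosen for the slope. The logarithmic penalties above are convenient for the proofs and have not been tuned for small samples. We report no numerical study.

\section{The general model case}\label{general}

We now ask which other models can be checked at no cost. Let $\F$ be a class of measurable functions from an arbitrary space $\mathcal X$ to $[-1,1]$, with a countable pointwise dense subclass. To compare different classes we need departures that lie outside all of them. We therefore test against an omitted covariate, as in Fan and Li (1996).

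Consider all the laws of $(X,W,Y)$ on $\mathcal X\times[0,1]\times[-1,1]$ such that $W$ has a conditional density $p(w\mid x)\in[1/2,2]$ and
\begin{equation}\label{plm}
\E(Y\mid X,W)=f(X)+\sum_{k=1}^D\theta_k\psi_k(W),\qquad f\in\F .
\end{equation}
The law of $X$ is arbitrary, and $p$ is unknown and need not be smooth. Let $\rho_n(\F,D)$ be the infimum of the $\rho$ for which some test of $\theta=0$ against $|\theta|\ge\rho$ has both error probabilities at most $1/4$. The benchmark is $D^{1/4}n^{-1/2}$, the minimax rate for detecting a $D$-dimensional signal when there is no model to fit (Baraud, 2002).

Points $x_1,\dots,x_k$ are $\varepsilon$-shattered by $\F$ if there exist $t_1,\dots,t_k$ such that, for every $s\in\{-1,1\}^k$, some $f\in\F$ satisfies $s_j\{f(x_j)-t_j\}\ge\varepsilon$ for all $j$. The fat-shattering dimension $\fat(\F,\varepsilon)$ is the supremum of such $k$.

\begin{theor}\label{char}
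Let $\F$ be convex and symmetric.

(A) These three properties are equivalent:
\begin{enumerate}
\item $\sup_{\varepsilon>0}\varepsilon^2\fat(\F,\varepsilon)<\infty$;
\item $\rho_n(\F,1)=O(n^{-1/2})$;
\item $\rho_n(\F,D_n)=O(D_n^{1/4}n^{-1/2})$ whenever $D_n\asymp n^\tau$ with $0\le\tau<1$.
\end{enumerate}

(B) For a universal $c>0$ and all $0<\varepsilon\le1$,
\[
\rho_n(\F,1)\ge c\min\big\{\varepsilon,\ \fat(\F,\varepsilon)^{1/2}/n\big\}.
\]
This part also holds for unbounded classes.

(C) Under property 1, scalar departures in the Sobolev ball (\ref{sob}) can be detected at the $L^2$ distance $O(n^{-2s/(4s+1)})$, for every $s>1/4$. This part needs neither convexity nor symmetry.
\end{theor}

There is no logarithmic gap between the necessary and the sufficient condition. We give three examples.

A H\"older ball of smoothness $s_0$ on $[0,1]^d$ has $\fat(\F,\varepsilon)\asymp\varepsilon^{-d/s_0}$. It can thus be checked at no cost if and only if $s_0\ge d/2$. The endpoint is included, although that class is not Donsker.

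For the linear functionals of norm at most one on the unit ball of $L^q[0,1]$, $1<q<\infty$, the dimension is of order $\varepsilon^{-\max\{2,\,q/(q-1)\}}$ (Mendelson and Schechtman, 2004). On $L^1[0,1]$ and $C[0,1]$ it is infinite. So the linear model on $L^q$ can be checked at no cost exactly when $2\le q<\infty$. For bounded continuous curves, with a signed measure as the slope, no test is uniformly consistent.

On the unit ball of an infinite-dimensional Hilbert space, the slopes with $\|\beta\|\le M$ have dimension $\lfloor M^2/\varepsilon^2\rfloor$. By (B), uniform guarantees are impossible without some bound on the slope.

The exact order of $\rho_n(\F,D)$ when property 1 fails is not determined here.

\section{Appendix: proofs}

The letters $c,C$ denote positive constants that can change between occurrences. We write $\E_n$ and $\Pb_n$ for expectation and probability given $Z_1,\dots,Z_n$, and $J=R[m]$. We use repeatedly that $(H^{-1})_{ii}\ge1/H_{ii}$ for a positive definite matrix $H$.

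\begin{proof}[Proof of Lemma \ref{lem1}]
Let $\Lambda=R[g]$. Let $\Lambda^{(i)}$ and $b^{(i)}$ be the minimum and the minimizer in (\ref{ridge}), for $y=g$, when observation $i$ is removed. The Schur complement formula for $I+K/\lambda$ gives
\begin{equation}\label{loo}
\Lambda-\Lambda^{(i)}=R_{ii}\|g(Z_i)-b^{(i)}X_i\|^2=\|(Rg)_i\|^2/R_{ii};
\end{equation}
see Zhdanov and Kalnishkan (2013) for the sequential form of this identity. Here $\lambda/(\lambda+1)\le R_{ii}\le1$. Also $\lambda\|b^{(i)}\|^2\le\Lambda^{(i)}\le\Lambda\le nM^2$, and $b^{(i)}$ is independent of $Z_i$. Hence
\[
\E(\Lambda-\Lambda^{(n)})\ge\frac{\lambda}{\lambda+1}\rho^2 .
\]
The same bound holds at every smaller sample size. Summing, we get $\E\Lambda\ge n\rho^2\lambda/(\lambda+1)$.

The first expression in (\ref{loo}) shows that $0\le\Lambda-\Lambda^{(i)}\le2M^2+2\Lambda/\lambda$. The second shows that $\sum_i(\Lambda-\Lambda^{(i)})\le2R^2[g]\le2\Lambda$. By the Efron--Stein inequality,
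\[
\mathrm{Var}(\Lambda)\le\sum_i\E(\Lambda-\Lambda^{(i)})^2\le4M^2\E\Lambda+4\E\Lambda^2/\lambda .
\]
Since $\lambda\ge8$, it follows that $\mathrm{Var}(\Lambda)\le8M^2\E\Lambda+8(\E\Lambda)^2/\lambda$. Chebyshev's inequality gives the result.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
We have $0\preceq R_1\preceq R\preceq I$ and $R_{ii}\ge(R_1)_{ii}\ge1/(1+\kappa)$. So $A$ is positive semidefinite, with entries at most $\kappa/(1+\kappa)$ in absolute value. Since $\sum_jR_{ij}^2\le R_{ii}$,
\[
R_{ii}^2-\sum_{j\ne i}R_{ij}^2\ge R_{ii}(2R_{ii}-1)\ge\frac{1-\kappa}{(1+\kappa)^2}.
\]
The system is thus strictly diagonally dominant, and its solution satisfies
\[
\max_i|\delta_i|\le\kappa(1+\kappa)/(1-\kappa)\le2\kappa .
\]
By construction $B_{ii}=0$. Moreover $-2\kappa R\preceq R\Delta R\preceq2\kappa R$. This gives $|B_{ij}|\le3\kappa$ and $B\succeq(1-2\kappa)R-R_1$.

Write $A=R^{1/2}PR^{1/2}$ and $B=R^{1/2}\widetilde PR^{1/2}$, where
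\[
P=I-(I+R^{1/2}GR^{1/2})^{-1},\qquad \widetilde P=P-\sum_i\delta_iq_iq_i^\top,
\]
and $q_i$ is the $i$th column of $R^{1/2}$. Then $\|\widetilde P\|\le1+2\kappa\le2$. Hence $-2R\preceq B\preceq2R$ and $B^2\preceq4R$.

Since $q_i^\top\widetilde Pq_i=B_{ii}=0$, the matrices $\widetilde P$ and $P-\widetilde P$ are orthogonal for the Frobenius inner product. Therefore $\|B\|_F\le\|\widetilde P\|_F\le\|P\|_F$. The eigenvalues of $R^{1/2}GR^{1/2}$ are those of $G^{1/2}RG^{1/2}\preceq G$, and $x/(1+x)$ is increasing. So $\|P\|_F^2\le D$.

Finally, (\ref{ridge}) applied after multiplying the data by $(I+G)^{-1/2}$ gives
\[
R_1[y]=\min_b\{e_G(y-bX)+\lambda\|b\|^2\}.
\]
Take $b=\beta$.
\end{proof}

The next lemma holds under the null hypothesis and under the alternatives. Let
\[
v^2=\E_n(B[U]^2)=2\sum_{i\ne j}B_{ij}^2\,\E_n\langle U_i,U_j\rangle^2 .
\]

\begin{lem}\label{lem3}
Let $\kappa\le1/3$. Under Assumption D-(a),
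\begin{equation}\label{mom}
v^2\le2\sigma^4D,\qquad \E_n(Q_n-B[m]-B[U])^2\le16\sigma^2J .
\end{equation}
If Assumption D-(b) also holds, then $v^2\ge c\|B\|_F^2$,
\begin{equation}\label{var}
\E_n(\widehat v_n-v)^2\le C(1+\kappa v^2+J+\kappa^2J^2),
\end{equation}
and $\sup_x|\Pb_n(B[U]\le xv)-\Phi(x)|$ tends to zero as $v\to\infty$, uniformly in everything else.
\end{lem}

\begin{proof}
The bounds on $v$ follow from its definition and Lemma \ref{lem2}. The difference in (\ref{mom}) equals $2\sum_i\langle(Bm)_i,U_i\rangle$. Its second moment is at most $4\sigma^2B^2[m]\le16\sigma^2J$.

Since $B^2\preceq4I$, we have
\begin{equation}\label{rows}
\sum_jB_{ij}^2\le4,\qquad \sum_i\Big(\sum_jB_{ij}^2\Big)^2\le4\|B\|_F^2\le Cv^2 .
\end{equation}
Let $\widetilde v$ be $\widehat v_n$ computed with the true errors. Terms of $\widetilde v^{\,2}$ with disjoint pairs of indices are independent, so by (\ref{rows}) its conditional variance is at most $Cv^2$. Its mean is $v^2$, and hence $\E_n(\widetilde v-v)^2\le C$.

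Now $\widehat U-U=Rm-(I-R)U$, and $\sum_j(I-R)_{ij}^2\le1-R_{ii}\le\kappa$. Expanding the fourth moment of a sum of independent centered vectors gives
\[
t_i:=(\E_n\|\widehat U_i-U_i\|^4)^{1/2}\le C\{\kappa+\|(Rm)_i\|^2\}.
\]
By the triangle and Cauchy--Schwarz inequalities,
\[
\E_n(\widehat v_n-\widetilde v)^2\le C\sum_{i,j}B_{ij}^2(t_i+t_j+t_it_j)\le C(\kappa\|B\|_F^2+J+\kappa^2J^2).
\]
The last step uses (\ref{rows}), $|B_{ij}|\le3\kappa$ and $|Rm|^2\le J$. This proves (\ref{var}).

For the normal approximation, put $w_{ij}=B_{ij}\langle U_i,U_j\rangle$. These variables are centered given either argument. By Proposition 3.2 of de Jong (1987), their standardized sum converges to $N(0,1)$ provided that the three sums, over distinct indices, of
\[
\E_nw_{ij}^4,\qquad \E_nw_{ij}^2w_{ik}^2,\qquad \E_nw_{ij}w_{jk}w_{kl}w_{li}
\]
are $o(v^4)$. The first two are at most $Cv^2$ by (\ref{rows}). Let $\Sigma_i$ be the conditional covariance operator of $U_i$. The general term of the third sum is $B_{ij}B_{jk}B_{kl}B_{li}\tr(\Sigma_i\Sigma_j\Sigma_k\Sigma_l)$. Summed over all indices, this gives $\tr(\mathcal B^4)$, where $\mathcal B$ has blocks $B_{ij}\Sigma_i^{1/2}\Sigma_j^{1/2}$. The operator norm of $\mathcal B$ is at most $2\sigma^2$ and $\tr(\mathcal B^2)=v^2/2$, so $\tr(\mathcal B^4)\le Cv^2$. The nonzero terms with repeated indices have $i=k$ or $j=l$, and by (\ref{rows}) they contribute at most $Cv^2$. Thus convergence holds along every sequence of configurations with $v\to\infty$, which is the uniformity claimed.
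\end{proof}

\begin{proof}[Proof of Theorem \ref{null}]
Under $H_0$ we have $J\le\lambda\|\beta\|^2$ and $|B[m]|\le2J$. Let $s_n=(v^2+\lambda^3)^{1/2}$. By Lemma \ref{lem3}, $Q_n=B[U]+O_\Pb(\lambda)$ and $\widehat v_n-v=o_\Pb(s_n)$. Hence
\[
T_n=B[U]/s_n+o_\Pb(1).
\]
On $\{v<\lambda\}$, the conditional second moment of $B[U]/s_n$ is at most $1/\lambda$. On $\{v\ge\lambda\}$, the variable $B[U]/v$ is asymptotically standard normal given the covariates, and $v/s_n\le1$. As $z_{1-a}>0$, the first claim follows. Under the additional condition, $v/s_n\to1$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alt}]
Conditions (a) and (c) give $\sqrt{D_n}=O(n\rho_n^2)$ and $\lambda^{3/2}=o(n\rho_n^2)$. We first show that
\begin{equation}\label{Jlow}
J\ge\{1-o_\Pb(1)\}n\rho_n^2 .
\end{equation}
Let $t_n=C\ln n$ and $X'=X\,\mathbb I\{\|X\|\le t_n\}$. For $C$ large, Assumption D-(c) gives $\E\|X-X'\|^2\le n^{-3}$, and $X_i'=X_i$ for all $i$ with probability tending to one. Since $\rho(g)=\rho(m)$, every $b$ with $\lambda\|b\|^2\le nM^2$ satisfies
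\[
(\E\|g(Z)-bX'\|^2)^{1/2}\ge\rho_n-M/n .
\]
Apply Lemma \ref{lem1} to $X'/t_n$, with penalty $\lambda/t_n^2\to\infty$. It gives $R[g]\ge\{1-o_\Pb(1)\}n\rho_n^2$. As $R[\cdot]^{1/2}$ is a norm and $R[\beta X]\le\lambda M^2$, (\ref{Jlow}) follows.

By Lemmas \ref{lem2} and \ref{lem3},
\begin{align*}
Q_n&\ge(1-2\kappa)J-\lambda M^2-e_G(g)+B[U]-O_\Pb(J^{1/2}),\\
(\widehat v_n^{\,2}+\lambda^3)^{1/2}&\le v+o_\Pb(J).
\end{align*}
Fix $0<u'<u$. By (\ref{Jlow}), (b) and (c), with probability tending to one,
\[
Q_n-z_{1-a}(\widehat v_n^{\,2}+\lambda^3)^{1/2}\ge u'\sigma^2\sqrt{2D_n}+B[U]-z_{1-a}v .
\]
On $\{v<\lambda\}$, the right side is positive with conditional probability tending to one. On $\{v\ge\lambda\}$, it is at least $B[U]+(u'-z_{1-a})v$, which is positive with conditional probability $\Phi(u'-z_{1-a})+o(1)$. Let $u'$ increase to $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{omni}]
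Here $G_{ii}=n^{-1/2}$, $D\le\tr(G)=\sqrt n$ and $\max_i\|X_i\|=O_\Pb(\ln n)$. So Assumption K holds and Theorem \ref{null} gives the level.

The matrix $\sqrt nG$ is the Gram matrix of $V(z)=(\cos\langle\cdot,z\rangle,\sin\langle\cdot,z\rangle)\in L^2(\pi)^2$. Suppose that a real square-integrable $h$ satisfies $\E\{h(Z)V(Z)\}=0$. The continuous function $\gamma\mapsto\E\{h(Z)e^{i\langle\gamma,Z\rangle}\}$ then vanishes $\pi$-a.e., hence everywhere, and so $h(Z)=0$. The functions $\alpha V$ are therefore dense among the square-integrable $\mathcal H_1$-valued functions of $Z$. By (\ref{ridge}), $e_G(m)\le|m-\alpha V|^2+\sqrt n\|\alpha\|^2$ for every $\alpha$. Thus $e_G(m)=o_\Pb(n)$.

Choose a bounded $g'$ with $\E\|m(Z)-g'(Z)\|^2\le\rho(m)^2/16$. Then $\rho(g')\ge3\rho(m)/4$ and $J^{1/2}\ge R[g']^{1/2}-|m-g'|$. The proof of (\ref{Jlow}), applied to $g'$, shows that (\ref{Jlow}) holds with $\rho_n=\rho(m)/2$. The rest of the proof of Theorem \ref{alt} does not use boundedness. It applies with $\beta=0$, $g=m$, $\eta=0$ and $u=\infty$.
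\end{proof}

\begin{proof}[Proof of Corollary \ref{sharp}]
The vectors $n^{-1/2}(\psi_k(\widehat W_i))_i$, $1\le k<n$, are orthonormal. Consequently $G_{ii}\le4N^{2s}/n\to0$ and
\[
D=\sum_{k\le N}\{1-(k/N)^{2s}\}^2\sim\frac{8s^2N}{(2s+1)(4s+1)} .
\]
Regard $g$ as a function on $[0,1]$. As $s\ge1$, it is uniformly bounded and $\int\|g'\|^2\le\pi^2\ell^2$. Let $d_n=\max_i|W_i-\widehat W_i|=O_\Pb(n^{-1/2})$. Every point of $[0,1]$ is within $d_n$ of at most $2nd_n+1$ of the $\widehat W_i$. By the Cauchy--Schwarz inequality,
\[
\sum_i\|g(W_i)-g(\widehat W_i)\|^2\le d_n(2nd_n+1)\pi^2\ell^2=O_\Pb(1).
\]
The terms $k\ge n$ of (\ref{sob}) have sum $O(n^{-1/2})$ uniformly. So the vector $g^\circ=(\sum_{k<n}\theta_k\psi_k(\widehat W_i))_i$ satisfies $|g-g^\circ|=O_\Pb(1)$. Furthermore,
\[
e_G(g^\circ)=n\sum_{k<n}\min\{1,(k/N)^{2s}\}\|\theta_k\|^2\le n\ell^2N^{-2s}=\frac{n\rho_n^2}{4s+1}.
\]
Since $e_G(\cdot)^{1/2}$ is a norm bounded by $|\cdot|$, condition (b) of Theorem \ref{alt} holds with $\eta=1/(4s+1)$. Substituting $D_n=D$ in (c) gives (\ref{erm}). The level follows from Theorem \ref{null}.
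\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $\lambda_0\ge8$, so that $\kappa\le1/3$. Under $H_0$ we have $B[m]\le2J\le2\lambda M^2$. For a single matrix, the level follows from (\ref{mom}) and Chebyshev's inequality.

For a family we follow the standard proof of the Hanson--Wright inequality (Vershynin, 2018, Chapter 6). Let $\zeta_i$ be independent standard normal variables. Decoupling, Hoeffding's lemma and Gaussian symmetrization give
\[
\E_ne^{tB[U]}\le\E_n\exp(8t^2\sigma^2B^2[U])\le\E_n\exp(16\pi t^2\sigma^2\,\zeta^\top H\zeta),
\]
where $H_{ij}=(B^2)_{ij}\langle U_i,U_j\rangle$. By Schur's theorem on entrywise products, $0\preceq H\preceq4\sigma^2I$. Also $\tr(H)\le\sigma^2D$. So the right side is at most $\exp(Ct^2D)$ for $|t|\le c$, and
\[
\Pb_n\{B[U]>C(\sqrt{xD}+x)\}\le e^{-x},\qquad x>0.
\]
By Hoeffding's inequality, the term $2\sum_i\langle(Bm)_i,U_i\rangle$ exceeds $C\sqrt{xJ}$ with probability at most $e^{-x}$. Take $x=L+\ln(2/a)$ and sum over $\mathcal G$. This fixes $C_1$.

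Under (\ref{h1}), let $G$ attain the minimum in (\ref{detect}). This choice depends only on the covariates. By Lemma \ref{lem2} and (\ref{mom}), with conditional probability at least $1-a/2$,
\[
Q_n\ge J/3-\lambda M^2-e_G(g)-C(\sqrt D+\sqrt J)\ge J/6-C\{\lambda+\sqrt D+e_G(g)\}.
\]
Next, $J\ge R[g]/2-\lambda M^2$, and $R[g]$ increases with $\lambda$. We may assume that $n\rho(m)^2\ge\lambda_0$, since otherwise (\ref{detect}) fails. Apply Lemma \ref{lem1} with penalty $\lambda_0$ and $t=1/2$. For $\lambda_0$ large, it gives $R[g]\ge4n\rho(m)^2/9$ with probability at least $1-a/2$. On the intersection of the two events, (\ref{detect}) implies rejection if $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{transfer}]
(A) Let $H$ be the Gram matrix of the $V_i$, with eigenvalues $\widehat\nu_1\ge\dots\ge\widehat\nu_n$ and $\widehat\nu_d=0$ for $d>n$. Put
\[
\lambda=\lambda_0+\min_{d\ge0}(\widehat\nu_{d+1}+\sqrt d).
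\]
Let $\lambda G$ be obtained from $H$ by setting to zero the eigenvalues that are at most $\lambda$. Then $G_{ii}\le1/\lambda$ and $D\le\mathrm{rank}(G)\le\lambda^2$. Also
\[
e_G(\alpha V)\le\|\alpha\|^2\|(I+G)^{-1}H\|\le\lambda .
\]
By Theorem \ref{finite} and Markov's inequality, it remains to show that $\E\lambda\le C(nr_n^2+\ln n)$.

Let $d$ be the number of eigenvalues $\nu_j>r_n^2$. The definition of $r_n$ gives $\sqrt d\le nr_n^2$. Let $V'$ be $V$ with its first $d$ eigencomponents removed, and let $\Gamma=\sum_iV_i'\otimes V_i'$. In operator norm, $\widehat\nu_{d+1}\le\|\Gamma\|$ and $\|\E\Gamma\|\le nr_n^2$. Rudelson's (1999) inequality, used in the span of the $V_i'$, bounds the mean norm of $\sum_i\pm V_i'\otimes V_i'$ over random signs by $C(\|\Gamma\|\ln n)^{1/2}$. By symmetrization,
\[
\E\|\Gamma\|\le nr_n^2+C(\E\|\Gamma\|\ln n)^{1/2}.
\]
Hence $\E\|\Gamma\|\le2nr_n^2+C\ln n$.

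(B) Take $Y=\pm1$, multiplied by a fixed unit vector. Let $d$ attain the maximum that defines $r_n$, and let $e_k$ be the eigenvectors of $\E(V\otimes V)$. For uniform signs $s\in\{-1,1\}^d$, put
\[
m_s=\frac{tr_n}{\sqrt d}\sum_{k\le d}s_k\frac{\langle V,e_k\rangle}{\sqrt{\nu_k}} .
\]
Its coefficient has squared norm at most $r_n^2/\nu_d\le1$, so $|m_s|\le1$. Also $\E m_s^2=t^2r_n^2$. With $s'$ an independent copy of $s$, the second moment of the likelihood ratio of the mixture is
\[
\E\Big(1+\frac{t^2r_n^2}{d}\sum_ks_ks_k'\Big)^n\le\exp\Big(\frac{n^2t^4r_n^4}{2d}\Big)\le e^{t^4/2}\le1+t^4 .
\]
The total variation distance to the null law is thus at most $t^2/2$.
\end{proof}

For Theorem \ref{char} we use two entropy bounds, valid for any class $\mathcal A$ of functions bounded by one, on any $n$ points, and for $0<\varepsilon<1$. Write $\|f\|_n^2=n^{-1}|f|^2$ and $\langle\cdot,\cdot\rangle_n$ for the corresponding inner product. Mendelson and Vershynin (2003) and Alon \emph{et al.} (1997) proved, respectively, that the covering numbers satisfy
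\begin{align}
\ln\mathcal N(\mathcal A,\|\cdot\|_n,\varepsilon)&\le C\,\fat(\mathcal A,c\varepsilon)\ln(2/\varepsilon),\label{mv}\\
\ln\mathcal N(\mathcal A,\|\cdot\|_\infty,\varepsilon)&\le C\{1+\fat(\mathcal A,c\varepsilon)\}\ln^2(2n/\varepsilon).\label{abch}
\end{align}
Let $\F^*=\{t(f-f')/2:f,f'\in\F,\ 0\le t\le1\}$, which equals $\F$ when $\F$ is convex and symmetric. Let $\psi=(\psi_1,\dots,\psi_D)^\top$, and let $\Psi$ be the $n\times D$ matrix with rows $\psi(W_i)^\top$.

\begin{lem}\label{lem4}
Let property 1 hold and $D\asymp n^\tau$ with $0\le\tau<1$. If $\tau=0$, assume that $\F$ is convex and symmetric. With probability tending to one, uniformly over the laws, there is an $n\times D$ matrix $\Omega$ such that
\begin{gather}
\|\Omega\|\le3\sqrt n,\qquad \|n^{-1}\Omega^\top\Psi-I\|\le1/8,\label{w1}\\
|\Omega^\top f|\le L_n\sqrt n\,(1+\sqrt D\,\|f\|_n)\quad\text{for all }f\in\F^*.\label{w2}
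\end{gather}
Here $L_n$ is a constant if $\tau=0$, and $L_n=\ln^3n$ if $\tau>0$.
\end{lem}

\begin{proof}
We argue conditionally on $X_1,\dots,X_n$. Let $\Xi$ have the rows $\xi_i^\top$, where $\xi_i=\psi(W_i)/p(W_i\mid X_i)$. These vectors are independent, and
\[
\E\xi_i=0,\qquad \E\,\xi_i\psi(W_i)^\top=I,\qquad \E\,\xi_i\xi_i^\top\preceq2I,\qquad |\xi_i|^2\le8D .
\]
Also $|\psi|^2\le2D$ and $\E\,\psi(W_i)\psi(W_i)^\top\preceq2I$. Since $D\ln n=o(n)$, the matrix Bernstein inequality (Tropp, 2012) shows that $n^{-1}\Xi^\top\Psi$ and $n^{-1}\Xi^\top\Xi$ differ from their means by $o(1)$ in expected spectral norm. In particular $\E\|\Xi\|\le C\sqrt n$. With probability tending to one,
\begin{equation}\label{xi}
\|\Xi\|\le2\sqrt n,\qquad \|n^{-1}\Xi^\top\Psi-I\|\le1/16 .
\end{equation}

\emph{The case $\tau>0$.} We show that $\Omega=\Xi$ works. Let $\F_0=\{f\in\F^*:\|f\|_n\le D^{-1/2}\}$. By (\ref{abch}), $\F_0$ contains uniform $2^{-j}$-nets of log-cardinality at most $C4^j\ln^2n$, for $0\le j\le\lceil\log_2\sqrt n\rceil$. Take $\{0\}$ as the first net. Every $f\in\F_0$ is then a sum of links $h_j$ between consecutive nets and of a remainder of Euclidean norm at most one. The links satisfy
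\[
\|h_j\|_\infty\le3\cdot2^{-j},\qquad |h_j|\le2\sqrt{n/D}.
\]
By Gaussian symmetrization, the expected maximum of $|\Xi^\top h|$ over the links of level $j$ is at most $\sqrt{2\pi}$ times that of $|\sum_i\zeta_ih(X_i)\xi_i|$, with $\zeta_i$ independent standard normal. Given $\Xi$, the last norm has mean at most $\sqrt{8D}\,|h|\le C\sqrt n$. It is Lipschitz in $\zeta$ with constant $3\cdot2^{-j}\|\Xi\|$. By Gaussian concentration, each level contributes at most $C\sqrt n\ln n$. The remainder contributes at most $\E\|\Xi\|$. Thus
\[
\E\sup_{f\in\F_0}|\Xi^\top f|\le C\sqrt n\ln^2n .
\]
Markov's inequality gives (\ref{w2}) on $\F_0$, with right side $L_n\sqrt n$. Any other $f\in\F^*$ falls in $\F_0$ after division by $\sqrt D\|f\|_n$.

\emph{The case $\tau=0$.} Fix a small $\eta>0$ and let $t=A_0/\sqrt n$, with $A_0$ to be chosen. Let $\mathcal A$ consist of the functions $f/t$, $f\in\F$, clipped to $[-1/\eta,1/\eta]$. Then
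\[
\fat(\mathcal A,\varepsilon)\le\fat(\F,\varepsilon t)\le Cn/(A_0\varepsilon)^2 .
\]
By (\ref{mv}), $\mathcal A$ has an $\eta$-net for $\|\cdot\|_n$ of log-cardinality at most $C_\eta n/A_0^2$. Let $\xi$ be a column of $\Xi$; its entries are bounded by 3. For a fixed $h\in\mathcal A$, Hoeffding's inequality gives $\Pb(\langle\xi,h\rangle_n>\eta)\le\exp(-c\eta^4n)$. If $A_0$ is large, a union bound shows that $\langle\xi,h\rangle_n\le4\eta$ for all $h\in\mathcal A$ and all columns, with probability tending to one.

If $\|f\|_n\le t$, clipping changes $f/t$ by at most $\eta$ in empirical $L^1$ norm, so $\langle\xi,f\rangle_n\le7\eta t$. Rescaling the other elements of $\F$, we obtain
\[
\sup_{f\in\F}\{\langle\xi,f\rangle_n-7\eta\|f\|_n\}\le7\eta t .
\]
As $\F$ is convex, the minimax theorem identifies the left side with
\[
\min_{\|d\|_n\le7\eta}\ \sup_{f\in\F}\ \langle\xi-d,f\rangle_n .
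\]
Define the columns of $\Omega$ as the minimizing vectors $\xi-d$. By symmetry, $|\Omega^\top f|\le7\eta A_0\sqrt{nD}$ on $\F$, which gives (\ref{w2}). Finally, $\|\Omega-\Xi\|\le7\eta\sqrt{nD}$ and $\|\Psi\|\le\sqrt{2nD}$. Since $D$ is bounded, (\ref{w1}) follows from (\ref{xi}) for $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
\emph{Property 1 implies property 3.} We may suppose that we have three independent samples of size $n$. On the third, let $\widehat f$ minimize the average squared error over $\F$, up to $1/n$. By (\ref{abch}) and Dudley's entropy bound, the Rademacher complexity of $\F$ is $O(n^{-1/2}\ln^2n)$. Symmetrization and contraction show that the expected excess risk of $\widehat f$ is of the same order. The true $f$ is within $\sqrt2|\theta|$ of the regression function in $L^2$. Hence, on either of the other samples,
\begin{equation}\label{pilot}
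\E\|\widehat f-f\|_n^2\le C(|\theta|^2+n^{-1/2}\ln^2n).
\end{equation}

Conditions (\ref{w1}) and (\ref{w2}) involve only $\F$ and the observed covariates, and they define a compact convex set. On sample $j=1,2$, let $\Omega_j$ be its element of least Frobenius norm. We accept the null hypothesis if either set is empty. Put
\[
\widehat\theta_j=n^{-1}\Omega_j^\top(Y-\widehat f),\qquad b_n=D^{1/4}n^{-1/2}.
\]
Given the covariates and $\widehat f$, the vectors $\widehat\theta_1$ and $\widehat\theta_2$ are independent, with covariance matrices at most $9I/n$. Their means $\mu_j$ satisfy
\begin{equation}\label{mu}
|\mu_j-\theta|\le|\theta|/8+2L_nn^{-1/2}(1+\sqrt D\,\|\widehat f-f\|_n).
\end{equation}
For every $0\le\tau<1$ we have
\[
L_n=O(D^{1/4}),\qquad L_n\sqrt{D/n}\to0,\qquad L_n\sqrt D\,n^{-1/4}\ln n=o(D^{1/4}).
\]
So (\ref{pilot}) gives $|\mu_j-\theta|\le|\theta|/4+Cb_n$ with probability tending to one, uniformly.

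The statistic $\langle\widehat\theta_1,\widehat\theta_2\rangle$ has conditional mean $\langle\mu_1,\mu_2\rangle$ and conditional variance at most
\[
81D/n^2+9(|\mu_1|^2+|\mu_2|^2)/n .
\]
If $\theta=0$, it is therefore $O_\Pb(b_n^2)$. If $|\theta|$ exceeds a large multiple of $b_n$, then $|\mu_j-\theta|\le|\theta|/3$. In that case the mean is at least $2|\theta|^2/9$ and the standard deviation is at most $Cb_n|\theta|$. By Chebyshev's inequality, rejecting above a suitable multiple of $b_n^2$ proves property 3.

\emph{Proof of (C).} Use the same test with $D\asymp n^{2/(4s+1)}$, so that $0<\tau<1$. Convexity and symmetry were not used in this case. The part of $g$ beyond the first $D$ terms has $L^2$ norm $O(D^{-s})=O(b_n)$. It adds $O(b_n^2)$ to (\ref{pilot}) and, by (\ref{w1}), $O_\Pb(b_n)$ to (\ref{mu}). The argument is otherwise unchanged, and $b_n\asymp n^{-2s/(4s+1)}$.

\emph{Proof of (B).} We adapt the two-mixture construction of Robins \emph{et al.} (2009). Let $x_1,\dots,x_k$ be $\varepsilon$-shattered. Taking half the difference of the functions attached to opposite sign patterns shows that
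\[
\sup_{f\in\F}\sum_jc_jf(x_j)\ge\varepsilon\sum_j|c_j|\qquad\text{for all }c\in\mathbb R^k .
\]
By convexity, the restriction of $\F$ to these points contains the cube $(-\varepsilon,\varepsilon)^k$.

Let $X$ be uniform on these points, let $Y=\pm1$, and let $0<t\le\varepsilon/2$. Draw independent uniform signs $s_j$ and set $p(w\mid x_j)=1+s_j\psi_1(w)/3$. Under the null hypothesis take $\E(Y\mid x_j,w)=ts_j$. Under the alternative take $\E(Y\mid x_j,w)=t\psi_1(w)/3$, that is $f=0$ and $\theta=t/3$.

Given the $X_i$, both mixtures are products over the points $x_j$. If $x_j$ is observed once, the density of the corresponding $(W,Y)$ is $\{1+t\psi_1(w)y/3\}/2$ under both. If it is observed $n_j\ge2$ times, the squared Hellinger distance between the two factors is at most $Cn_jt^2$, by convexity and subadditivity. The expected number of observations that share their value of $X$ with another is at most $n^2/k$. The squared Hellinger distance between the mixtures is therefore at most $Ct^2n^2/k$. For $t=c\min(\varepsilon,\sqrt k/n)$ with $c$ small, their total variation distance is less than $1/2$. Hence $\rho_n(\F,1)\ge t/3$.

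\emph{End of the proof of (A).} Property 3 contains property 2. Suppose that $\rho_n(\F,1)\le C'/\sqrt n$ for all large $n$. For small $\varepsilon$, take $n=\lceil(2C'/(c\varepsilon))^2\rceil$, with $c$ as in (B). Then $c\varepsilon>C'/\sqrt n$, so (B) forces
\[
\fat(\F,\varepsilon)\le(C'/c)^2n=O(\varepsilon^{-2}).
\]
This is property 1.
\end{proof}

\begin{center}{\small REFERENCES}\end{center}
{\footnotesize\parindent=0pt\parskip=3pt

\textsc{Alon, N., Ben-David, S., Cesa-Bianchi, N., and Haussler, D.} (1997). Scale-sensitive dimensions, uniform convergence, and learnability. \textsl{J. ACM} \textbf{44}, 615--631.

\textsc{Armstrong, T.B., Koles\'ar, M., and Kwon, S.} (2020). Bias-aware inference in regularized regression models. arXiv:2012.14823.

\textsc{Baraud, Y.} (2002). Non-asymptotic minimax rates of testing in signal detection. \textsl{Bernoulli} \textbf{8}, 577--606.

\textsc{Brown, L.D., Cai, T.T., Low, M.G., and Zhang, C.-H.} (2002). Asymptotic equivalence theory for nonparametric regression with random design. \textsl{Ann. Statist.} \textbf{30}, 688--707.

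\textsc{Cattaneo, M.D., Jansson, M., and Newey, W.K.} (2018). Inference in linear regression models with many covariates and heteroscedasticity. \textsl{J. Amer. Statist. Assoc.} \textbf{113}, 1350--1361.

\textsc{Cover, T.M.} (1967). The number of linearly inducible orderings of points in $d$-space. \textsl{SIAM J. Appl. Math.} \textbf{15}, 434--439.

\textsc{Cuesta-Albertos, J.A., Garc\'ia-Portugu\'es, E., Febrero-Bande, M., and Gonz\'alez-Manteiga, W.} (2019). Goodness-of-fit tests for the functional linear model based on randomly projected empirical processes. \textsl{Ann. Statist.} \textbf{47}, 439--467.

\textsc{de Jong, P.} (1987). A central limit theorem for generalized quadratic forms. \textsl{Probab. Theory Related Fields} \textbf{75}, 261--277.

\textsc{Ermakov, M.S.} (1990). Minimax detection of a signal in a Gaussian white noise. \textsl{Theory Probab. Appl.} \textbf{35}, 667--679.

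\textsc{Fan, Y., and Li, Q.} (1996). Consistent model specification tests: omitted variables and semiparametric functional forms. \textsl{Econometrica} \textbf{64}, 865--890.

\textsc{Garc\'ia-Portugu\'es, E., Gonz\'alez-Manteiga, W., and Febrero-Bande, M.} (2014). A goodness-of-fit test for the functional linear model with scalar response. \textsl{J. Comput. Graph. Statist.} \textbf{23}, 761--778.

\textsc{Garc\'ia-Portugu\'es, E., \'Alvarez-Li\'ebana, J., \'Alvarez-P\'erez, G., and Gonz\'alez-Manteiga, W.} (2021). A goodness-of-fit test for the functional linear model with functional response. \textsl{Scand. J. Stat.} \textbf{48}, 502--528.

\textsc{Guerre, E., and Lavergne, P.} (2002). Optimal minimax rates for nonparametric specification testing in regression models. \textsl{Econometric Theory} \textbf{18}, 1139--1171.

\textsc{Hartley, H.O., Rao, J.N.K., and Kiefer, G.} (1969). Variance estimation with one unit per stratum. \textsl{J. Amer. Statist. Assoc.} \textbf{64}, 841--851.

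\textsc{Hirshberg, D.A., Maleki, A., and Zubizarreta, J.R.} (2019). Minimax linear estimation of the retargeted mean. arXiv:1901.10296.

\textsc{Hirshberg, D.A., and Wager, S.} (2021). Augmented minimax linear estimation. \textsl{Ann. Statist.} \textbf{49}, 3206--3227.

\textsc{Horowitz, J.L., and Spokoiny, V.G.} (2001). An adaptive, rate-optimal test of a parametric mean-regression model against a nonparametric alternative. \textsl{Econometrica} \textbf{69}, 599--631.

\textsc{Ingster, Yu.I., and Sapatinas, T.} (2009). Minimax goodness-of-fit testing in multivariate nonparametric regression. \textsl{Math. Methods Statist.} \textbf{18}, 241--269.

\textsc{Ingster, Yu.I., and Suslina, I.A.} (2003). \textsl{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, New York.

\textsc{Lundborg, A.R., Kim, I., Shah, R.D., and Samworth, R.J.} (2024). The projected covariance measure for assumption-lean variable significance testing. \textsl{Ann. Statist.} \textbf{52}, 2851--2878.

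\textsc{Mendelson, S., and Schechtman, G.} (2004). The shattering dimension of sets of linear functionals. \textsl{Ann. Probab.} \textbf{32}, 1746--1770.

\textsc{Mendelson, S., and Vershynin, R.} (2003). Entropy and the combinatorial dimension. \textsl{Invent. Math.} \textbf{152}, 37--55.

\textsc{Mou, W., Wainwright, M.J., and Bartlett, P.L.} (2022). Off-policy estimation of linear functionals: non-asymptotic theory for semi-parametric efficiency. arXiv:2209.13075.

\textsc{Patilea, V., and S\'anchez-Sellero, C.} (2020). Testing for lack-of-fit in functional regression models against general alternatives. \textsl{J. Statist. Plann. Inference} \textbf{209}, 229--251.

\textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2012a). Testing the predictor effect on a functional response. arXiv:1209.2085.

\textsc{Patilea, V., S\'anchez-Sellero, C., and Saumard, M.} (2012b). Projection-based nonparametric goodness-of-fit testing with functional covariates. arXiv:1205.5578.

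\textsc{Ramsay, J.O., and Silverman, B.W.} (2005). \textsl{Functional Data Analysis} (2nd ed.). Springer, New York.

\textsc{Robins, J., Tchetgen Tchetgen, E., Li, L., and van der Vaart, A.} (2009). Semiparametric minimax rates. \textsl{Electron. J. Stat.} \textbf{3}, 1305--1321.

\textsc{Rudelson, M.} (1999). Random vectors in the isotropic position. \textsl{J. Funct. Anal.} \textbf{164}, 60--72.

\textsc{Shah, R.D., and Peters, J.} (2020). The hardness of conditional independence testing and the generalised covariance measure. \textsl{Ann. Statist.} \textbf{48}, 1514--1538.

\textsc{Shang, Z., and Cheng, G.} (2015). Nonparametric inference in generalized functional linear models. \textsl{Ann. Statist.} \textbf{43}, 1742--1773.

\textsc{Tropp, J.A.} (2012). User-friendly tail bounds for sums of random matrices. \textsl{Found. Comput. Math.} \textbf{12}, 389--434.

\textsc{Vershynin, R.} (2018). \textsl{High-Dimensional Probability}. Cambridge University Press.

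\textsc{Wang, L., Brown, L.D., and Cai, T.T.} (2011). A difference based approach to the semiparametric partial linear model. \textsl{Electron. J. Stat.} \textbf{5}, 619--641.

\textsc{Zhdanov, F., and Kalnishkan, Y.} (2013). An identity for kernel ridge regression. \textsl{Theoret. Comput. Sci.} \textbf{473}, 157--178.

}

\end{document}
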